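\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exotic self-shrinking spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many closed, immersed self-shrinkers in $\RR^{10}$ and in $\RR^{18}$ that are homeomorphic to a sphere but not diffeomorphic to one. Thus exotic spheres occur as singularity models for the mean curvature flow of hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that a self-shrinking hypersurface can be an exotic sphere. An immersion $X:M^n\to\RR^{n+1}$ with induced metric $g$ is called a self-shrinker when
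\begin{equation}\label{ss}
\Delta_gX=-\tfrac12X^\perp .
\end{equation}
Equivalently, $X$ is a critical point of the Gaussian area $\int_M e^{-|X|^2/4}$, or the dilations $\sqrt{-t}\,X$, $t<0$, move by mean curvature. By Huisken's monotonicity formula~\cite{Hu}, self-shrinkers describe the flow near a type I singularity. It is therefore natural to ask which manifolds carry solutions of~(\ref{ss}), and how much a solution that is topologically a sphere must resemble the round one.

The round sphere of radius $\sqrt{2n}$ is the basic example. Drugan~\cite{D} found a non-round immersed sphere, and Drugan and Kleene~\cite{DK} found infinitely many in each dimension $n\ge2$. All of these carry the standard smooth structure. We prove that the smooth structure can change.

\begin{theorem}\label{thm:main}
Let $n=9$ or $n=17$. The Kervaire sphere of dimension $n$ has infinitely many pairwise non-congruent self-shrinking immersions into $\RR^{n+1}$. In particular, there are closed self-shrinking hypersurfaces that are homeomorphic but not diffeomorphic to $S^n$.
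\end{theorem}

Each of these immersions gives a smooth mean curvature flow of an exotic sphere that contracts to a point with a type I singularity. The dimensions $9$ and $17$ are the two lowest in which the Kervaire sphere is exotic. As far as we know, these are the first exotic spheres known to solve~(\ref{ss}) in codimension one.

Most known self-shrinkers come from shooting or from gluing. Shooting gives Angenent's torus~\cite{A}, the examples of~\cite{D,DK}, and examples built from products of spheres and other isoparametric hypersurfaces~\cite{Mc,R}; see also~\cite{DLN,SN}. This method cannot give an exotic sphere, because a profile curve joining the two walls of a planar orbit space always generates the standard sphere. Gluing gives embedded surfaces of high genus in $\RR^3$~\cite{KKM,Mo,N}. Recently, Palasek~\cite{P} found an embedded torus in $\RR^3$ that is not a surface of revolution. The closest earlier result to Theorem~\ref{thm:main} that we know is due to Hsiang, Hsiang, and Sterling~\cite{HHS}. They immersed exotic spheres minimally in round spheres with codimension two, which gives self-shrinkers of codimension three.

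On the side of rigidity, a closed self-shrinker of dimension $n\ge2$ is round if it is mean-convex (Huisken~\cite{Hu}), if it is an embedded sphere of revolution (Kleene and M{\o}ller~\cite{KM}), or if it is an embedded $S^2$ (Brendle~\cite{Bre}). Our examples necessarily have self-intersections: for $n\ge5$, a homotopy $n$-sphere embedded in $\RR^{n+1}$ is standard, by the $h$-cobordism theorem.

The self-shrinkers we construct are invariant under the action of $O(m)$ on $\CC^m=\RR^{n+1}$. They correspond to weighted minimal disks in a three-dimensional orbit space, and the winding number of the boundary of the disk determines the smooth structure. The round sphere is a disk with winding number one. One would like to perturb a branched cover of it, but its Jacobi operator has no invariant kernel on any cyclic cover branched over the center of the disk. The idea of the construction is to move the branch point. We show that the double cover acquires a Jacobi field when its branch point lies at a certain distance from the center. We then shoot a disk of revolution from the axis so that it meets the round sphere transversally along the circle of these special points, and we attach $j$ copies of the double cover along this circle. The attachment is modeled on an explicit periodic minimal surface in $\RR^3$ with one flat end and one spiraling end. The Jacobi field supplies the square root growth that the spiraling end requires. For large $j$ the result can be perturbed to a solution with winding number $2j+1$.

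The reduction by symmetry is that of Hsiang and Lawson~\cite{HL}, and the shooting argument is in the spirit of~\cite{DK}. The perturbation argument uses the weighted norms and finite-dimensional reductions developed by Kapouleas~\cite{Ka} and by Mazzeo and Pacard~\cite{MP}. Eigenvalues of a double cover with a moving branch point are familiar from the study of Aharonov--Bohm operators~\cite{BNNT}.

We note that the gluing works in every odd dimension $n\ge9$ in which two inequalities for one eigenvalue hold (Theorem~\ref{thm:gluing}). We verify them only for $n=9$ and $n=17$, and we do not know whether Theorem~\ref{thm:main} holds for all Kervaire spheres.

\section{Preliminaries}\label{prelim}

Throughout, $m\ge5$, $n=2m-1$, and
\[
\Lambda=\frac n2=m-\frac12 .
\]
This section has three parts. We first pass to the orbit space and identify the manifolds that correspond to disks. We then study the two pieces of the construction that do not come from shooting: a branched cover of the round sphere, and a periodic minimal surface.

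\subsection{Definitions and background}

Let $O(m)$ act on $\CC^m$ by real matrices, and let $Q(z)=z_1^2+\dots+z_m^2$. For $z\ne0$, define $t\in\RR$ and $Z\in\CC$ by
\[
|z|^2=2n\,e^t,\qquad Z=Q(z)/|z|^2 .
\]
The pair $(t,Z)$ determines the Gram matrix $G$ of $\re z$ and $\im z$, and hence the orbit of $z$. We set $y=\sqrt{1-|Z|^2}$ and identify the disk $|Z|\le1$ with the unit hemisphere $S^2_+=\{(Z,y)\}$. We use polar coordinates $Z=e^{i\theta}\sin\psi$ on $S^2_+$. The orbit space is $N=\RR\times S^2_+$, and we give it the product metric $g_N$. We call $\{Z=0\}$ the \emph{axis} and $\{y=0\}$ the \emph{wall}.

The orbital distance metric is $\frac14|z|^2g_N$. Lebesgue measure pushes forward to a multiple of $(\det G)^{(m-3)/2}dG$, and $\det G=\frac14|z|^4y^2$. Therefore the volume of an orbit is proportional to $|z|^{2m-3}y^{m-2}$. It follows that the Gaussian area of an invariant hypersurface is a constant multiple of $\int e^f\,dA$, taken over its image in $(N,g_N)$, where
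\[
f=\Phi(t)+(m-2)\log y,\qquad \Phi(t)=\Lambda(t-e^t).
\]
The hypersurface is a self-shrinker exactly when its image satisfies
\begin{equation}\label{reduced}
\HH:=\langle\vec H-\nabla f,\nu\rangle=0 .
\end{equation}
Here $\vec H$ is the mean curvature vector and $\nu$ is the unit normal in $(N,g_N)$.

The slice $\{t=0\}$ is the round sphere. The linearization of $\HH$ at this slice is $\Delta_*+\Lambda$, where
\[
\Delta_*=\Delta_{S^2}+(m-2)\nabla\log y\cdot\nabla .
\]
On functions of $Z$, the operator $\Delta_*$ is one quarter of the Laplacian of $S^n$. It is also the Laplacian of $S^m\subset\CC\times\RR^{m-1}$. The eigenvalues of $-\Delta_*$ are $i(i+m-1)$, $i=0,1,\dots$, so $\Lambda$ lies strictly between the first two, $0$ and $m$.

Let $D$ be a closed disk. For a map $F=(t,Z):D\to N$, put
\[
M_F=\{(x,z)\in D\times S^n: Q(z)=Z(x)\}.
\]
We call $F$ \emph{admissible of degree $d\ge1$} if
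\begin{itemize}
\item on the interior of $D$, the map $F$ is a smooth immersion into $\{y>0\}$;
\item near $\partial D$, the map $Z$ is a $d$-fold covering of an annulus $\{r_0<|Z|\le1\}$;
\item $t$ lifts to a smooth function on $M_F$.
\end{itemize}
Note that $Q:S^n\to\CC$ is a submersion over $|Z|<1$, and that near $\partial D$ the set $M_F$ is a covering of an open subset of $S^n$. So $M_F$ is a closed $n$-manifold, and
\[
(x,z)\mapsto\sqrt{2n}\,e^{t(x)/2}z
\]
is an immersion into $\CC^m$. It is a self-shrinker when $F$ solves~(\ref{reduced}). Near the wall, smoothness and H\"older norms of functions always refer to their invariant lifts. In particular, no boundary conditions are needed there.

The Brieskorn manifold $W_d$ is the intersection of $\{z_0^d+Q(z)=0\}$ with the unit sphere of $\CC\times\CC^m$. We will use the following classical facts. When $m$ and $d$ are odd, $W_d$ is homeomorphic to $S^n$, and when in addition $d\equiv\pm3\pmod 8$, it is diffeomorphic to the Kervaire sphere~\cite{Bri}. The Kervaire sphere is not diffeomorphic to $S^n$ when $n+3$ is not a power of $2$ (see~\cite{Ke} for $n=9$ and~\cite{Bro} in general).

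\begin{lemma}\label{topology}
If $F$ is admissible of degree $d$, then $M_F$ is diffeomorphic to $W_d$.
\end{lemma}
\begin{proof}
Identify $D$ with the unit disk so that $Z(x)=-x^d$ near $\partial D$. For $0\le r\le1$, the maps $Z_r(x)=(1-r)Z(x)-rx^d$ agree near $\partial D$, and by convexity $|Z_r|<1$ in the interior. Hence the sets $\{Q(z)=Z_r(x)\}\subset D\times S^n$ form a smooth family of closed manifolds. By Ehresmann's theorem, $M_F$ is diffeomorphic to $\{x^d+Q(z)=0,\ |z|=1\}$. This set and $W_d$ are both cross-sections of the action $(x,z)\mapsto(r^2x,r^dz)$, $r>0$, on the punctured variety $\{x^d+Q(z)=0\}\setminus\{0\}$.
\end{proof}

\subsection{Branched covers of the round sphere}

For $0<b<\pi/2$, let $P_b\in S^2_+$ be the point $Z=\sin b$. Put
\[
w=2\cos b\;\frac{\xi-\xi_b}{1-\xi_b\xi},\qquad \xi=e^{i\theta}\tan\frac\psi2,\quad \xi_b=\tan\frac b2 .
\]
This is a conformal coordinate in which $S^2_+=\{|w|\le2\cos b\}$. At $P_b$ we have $w=0$ and $dw=d\psi+i\sin b\,d\theta$. Let $S_b=\{|\zeta|^2\le2\cos b\}$ be the double cover given by $w=\zeta^2$.

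We only consider functions on $S_b$ that are invariant under $\zeta\mapsto\bar\zeta$, and we split them into even and odd parts under $\zeta\mapsto-\zeta$. Even functions descend to $S^2_+$. Odd functions vanish on the imaginary axis. They correspond to functions on $\{\im Z>0\}$ with a Dirichlet condition on the segment $-1\le Z\le\sin b$ and a Neumann condition on the segment $\sin b<Z\le1$.

Let $\lambda(b)$ be the lowest eigenvalue of $-\Delta_*$ on odd functions, and let $\phi_b$ be an eigenfunction. This eigenvalue is simple, and it is continuous and non-decreasing in $b$. By the min-max principle, every other odd eigenvalue is at least the second Neumann eigenvalue of $\{\im Z>0\}$, which is $m$. In the coordinate $\zeta$, the eigenvalue equation is elliptic with smooth coefficients near $0$. So $\phi_b$ is smooth in $\zeta$, and we may take it positive on $\re\zeta>0$. By the Hopf lemma, we can normalize it so that
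\begin{equation}\label{phi}
\phi_b=\re\zeta+O(|\zeta|^3).
\end{equation}
With this normalization, $\phi_b$ depends continuously on $b$.

\begin{lemma}\label{cover}
Suppose $(\Delta_*+\Lambda)v=c_1+c_2\phi_b$ on $S_b\setminus\{0\}$, where $c_1,c_2$ are constants and $|v|\le C|\zeta|^{3/2}$. Then $v=0$ and $c_1=c_2=0$.
\end{lemma}
\begin{proof}
The singularity at $0$ is removable. Since $\Lambda$ is not an eigenvalue of $S^2_+$, the even part of $v$ is the constant $c_1/\Lambda$. It vanishes at $0$, so $c_1=0$. Since the odd eigenvalues other than $\lambda(b)$ exceed $\Lambda$, the odd part of $v$ is a multiple of $\phi_b$. By~(\ref{phi}) and the bound on $v$, this multiple is zero, and then $c_2=0$.
\end{proof}

\subsection{A family of periodic minimal surfaces}

Let $0<\gamma<\pi$, $p=\cos(\gamma/2)$, and $q=\sin(\gamma/2)$. For $s=\sigma+i\vartheta\in\CC$, define $(W,T)\in\CC\times\RR$ by
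\begin{equation}\label{model}
W=\tfrac12e^{2s}+2pe^s+\sigma\cos\gamma+i\vartheta,\qquad T=2q\re e^s+\sigma\sin\gamma .
\end{equation}
These functions are harmonic, and
\[
\partial_sW=(p+e^s)^2,\qquad \partial_s\overline W=-q^2,\qquad \partial_sT=q(p+e^s).
\]
Hence $(W,T)$ is a conformal minimal immersion. Its metric is $(|p+e^s|^2+q^2)^2|ds|^2$, and its unit normal is
\begin{equation}\label{normal}
\nu=\frac{\big(-2q(p+e^s),\ |p+e^s|^2-q^2\big)}{|p+e^s|^2+q^2}.
\end{equation}
Replacing $s$ by $s+2\pi i$ translates the surface by $(2\pi i,0)$. As $\sigma\to-\infty$, the surface is asymptotic to a half-plane with inclination $\gamma$. As $\sigma\to+\infty$, it is a multivalued graph $T\approx2q\re\sqrt{2W}$ that makes two turns in each period. (For $\gamma=\pi$, formula~(\ref{model}) gives the classical periodic Enneper surface.) We call~(\ref{model}) the \emph{model}.

\begin{lemma}\label{jacobi}
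Let $v$ be a Jacobi field on the model that is even and $2\pi$-periodic in $\vartheta$. Suppose $|v|\le Ce^{3\sigma/2}$ for $\sigma\ge0$, $v\to0$ as $\sigma\to-\infty$, and $v=0$ at $s=0$. Then $v\equiv0$.
\end{lemma}
\begin{proof}
By~(\ref{normal}), the Gauss map takes the cylinder $\CC/2\pi i\ZZ$ conformally onto $S^2$ minus the points $\nu_-=(-\sin\gamma,\cos\gamma)$ and $\nu_+=(0,1)$. The Jacobi equation becomes $(\Delta_{S^2}+2)v=0$. The singularity at $\nu_-$ is removable, and $v(\nu_-)=0$.

Near $\nu_+$ we have $v=O(|\nu-\nu_+|^{-3/2})$. So, as a distribution, $(\Delta_{S^2}+2)v$ is a linear combination of the Dirac mass at $\nu_+$ and its first derivatives. This distribution annihilates the three coordinate functions, since they lie in the kernel of $\Delta_{S^2}+2$. Their $1$-jets at $\nu_+$ are linearly independent, so the distribution vanishes.

Therefore $v=\langle\nu,e\rangle$ for a constant vector $e$. Since $v$ is even in $\vartheta$ and $v(\nu_-)=0$, the vector $e$ is a multiple of $(\cos\gamma,\sin\gamma)$. Finally, $\langle\nu,(\cos\gamma,\sin\gamma)\rangle=q\ne0$ at $s=0$, so $e=0$.
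\end{proof}

\section{A shooting problem}\label{shooting}

We now consider solutions of~(\ref{reduced}) that are surfaces of revolution about the axis. Let
\[
\Omega(\psi)=\sin\psi\cos^{m-2}\psi .
\]
The only critical point of $\Omega$ in $(0,\pi/2)$ is its maximum $\psi_c$, given by $\sin^2\psi_c=1/(m-1)$. The line $\psi=\psi_c$ corresponds to a minimal cone. A curve $(\psi(l),t(l))$ parametrized by arclength generates a solution when
\begin{equation}\label{ode}
\psi'=\cos\gamma,\qquad t'=\sin\gamma,\qquad \gamma'=\Phi'(t)\cos\gamma-\frac{\Omega'(\psi)}{\Omega(\psi)}\sin\gamma .
\end{equation}
Let $\Gamma_\tau$ be the solution that leaves the axis perpendicularly at height $t=\tau$. This singular initial value problem is of the same type as the one in~\cite{DK}. It has a unique solution, which generates a smooth surface and depends smoothly on the data (see~\cite[Theorem 2.2]{BG} or the appendix of~\cite{D}).

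\begin{lemma}\label{crossing}
For $\tau<0$, the curve $\Gamma_\tau$ reaches $\{t=0\}$ after a finite length, and it crosses this line transversally at a point $\psi=b(\tau)\in(0,\pi/2)$. Up to that point $0<\gamma<\pi$, and the curve neither meets the wall nor returns to the axis. The function $b(\tau)$ is continuous.
\end{lemma}
\begin{proof}
By~(\ref{ode}), the function $I=\Omega(\psi)\sin\gamma$ satisfies
\begin{equation}\label{monotone}
I'=\Omega(\psi)\,\Phi'(t)\cos^2\gamma .
\end{equation}
We have $I=0$ on the axis, and $\Phi'=\Lambda(1-e^t)>0$ for $t<0$. So $I$ becomes positive at once, and it is non-decreasing while $t<0$. After an initial arc, both $\Omega(\psi)$ and $t'=\sin\gamma$ are therefore bounded below by a positive constant. All the assertions follow.
\end{proof}

Next, we find the limits of $b(\tau)$ at the two ends of $(-\infty,0)$. Let $J(\psi)$ be the solution of
\begin{equation}\label{J}
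J''+\frac{\Omega'}{\Omega}J'+\Lambda J=0,\qquad J(0)=1,\quad J'(0)=0 .
\end{equation}
We show in Appendix B that $J$ has a first zero $\psi_f\in(0,\pi/2)$.

\begin{lemma}\label{limits}
We have $b(\tau)\to\psi_f$ as $\tau\to0$, and $b(\tau)\to\psi_c$ as $\tau\to-\infty$.
\end{lemma}
\begin{proof}
Fix $\psi_1\in(\psi_f,\pi/2)$. For small $|\tau|$, the curve $\Gamma_\tau$ begins as a graph $t=t_\tau(\psi)$ over $[0,\psi_1]$, and $t_\tau/\tau\to J$ in $C^1$ as $\tau\to0$. The zero $\psi_f$ is simple, so the first limit follows.

As $\tau\to-\infty$, an initial arc of $\Gamma_\tau$ of fixed small length converges, after translation in $t$, to the solution of~(\ref{ode}) with $\Phi'\equiv\Lambda$. Hence $I\ge c>0$ after this arc, with $c$ independent of $\tau$. The part of $\Gamma_\tau$ between this arc and $\{t=-1\}$ has length tending to infinity. On it we have $\Omega\ge c$, $\Phi'\ge\Lambda/2$, and $I\le\Omega(\psi_c)$. By~(\ref{monotone}), the integral of $\cos^2\gamma$ over this part is bounded.

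We may therefore choose subarcs of unit length on which $\int\cos^2\gamma\to0$. Since $\gamma'$ is bounded there, $\gamma\to\pi/2$ uniformly on these subarcs, and along a subsequence $\psi$ tends to a constant. Integrating the last equation of~(\ref{ode}) shows that this constant is $\psi_c$. So $I\to\Omega(\psi_c)$ on the subarcs. Because $I$ is non-decreasing and $I\le\Omega$, we conclude that $\Omega(b(\tau))\to\Omega(\psi_c)$. This gives the second limit.
\end{proof}

The construction needs the branched cover at some crossing point $P_{b(\tau)}$ to carry a Jacobi field. This is guaranteed by the inequalities
\begin{equation}\label{condition}
\lambda(\psi_c)<\Lambda<\lambda(\psi_f).
\end{equation}

\begin{proposition}\label{prop:condition}
The inequalities~\emph{(\ref{condition})} hold for $m=5$ and $m=9$.
\end{proposition}
\begin{proof}
The first inequality is Lemma~\ref{upper} in Appendix A. The second follows from Lemma~\ref{lower} in Appendix A and Lemma~\ref{focal} in Appendix B.
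\end{proof}

\section{Construction of self-shrinkers}\label{construct}

In this section we prove the following result.

\begin{theorem}\label{thm:gluing}
Let $m\ge5$, and suppose~\emph{(\ref{condition})} holds. For every sufficiently large integer $j$, the Brieskorn manifold $W_{2j+1}$ has an $O(m)$-invariant self-shrinking immersion into $\CC^m$. The maximum of the norm of its second fundamental form tends to infinity with $j$.
\end{theorem}

By Lemma~\ref{limits} and~(\ref{condition}), we can fix $\tau_1<\tau_2<0$ such that
\begin{equation}\label{signs}
\lambda(b(\tau_1))<\Lambda<\lambda(b(\tau_2)).
\end{equation}
Our initial surfaces depend on $j$ and on two parameters
\[
(\tau,h)\in\mathcal R_j=[\tau_1,\tau_2]\times[-j^{-1/2},j^{-1/2}].
\]
From now on, $j$ is large, and all constants are independent of $j$, $\tau$, and $h$.

\subsection{The initial surfaces}

Let $(\bar\psi(l),\bar t(l))$, $-l_0\le l\le0$, be the arc of $\Gamma_\tau$ from the axis to its first crossing with $\{t=h\}$. Let $b=\bar\psi(0)$, and let $\gamma$ be the angle of the curve at $l=0$. By Lemma~\ref{crossing}, the numbers $b$ and $\gamma$ depend continuously on $(\tau,h)$ and stay in compact subsets of $(0,\pi/2)$ and $(0,\pi)$. Also, $b\to b(\tau)$ uniformly as $j\to\infty$. Define $p$ and $q$ from $\gamma$ as in~(\ref{model}), and put
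\[
\ep=\frac{\sin b}{j},\qquad a=2\sqrt2\,q,\qquad \zeta=\sqrt{\ep/2}\;e^s .
\]
Let $D$ be the disk obtained from the cylinder
\[
\{s=\sigma+i\vartheta:\ \vartheta\in\RR/2\pi j\ZZ,\ \ \sigma\ge-l_0/\ep,\ \ |\zeta|^2\le2\cos b\}
\]
by collapsing the circle $\sigma=-l_0/\ep$ to a point $o$.

Fix a small $\delta_0>0$, and a cutoff function $\chi$ that is supported in $(-\delta_0,\delta_0)$ and equals $1$ near $0$. Fix also a smooth function $\eta(\sigma)$ that equals $0$ for $\sigma\le0$ and $1$ for $\sigma\ge1$. Let $R_\alpha$ denote the rotation $Z\mapsto e^{i\alpha}Z$ of $N$. We define $F:D\to N$ by
\[
F(s)=R_{\vartheta/j}\,F^0(s),
\]
where $F^0$ is the following map, which is $2\pi$-periodic in $\vartheta$. For $\sigma\le0$, the coordinates of $F^0$ are
\begin{equation}\label{inner}
\begin{aligned}
\psi+i\theta\sin b&=\bar\psi(\ep\sigma)+\chi(\ep\sigma)\,\ep\big(\tfrac12e^{2s}+2pe^s\big),\\
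t&=\bar t(\ep\sigma)+\chi(\ep\sigma)\,2\ep q\re e^s .
\end{aligned}
\end{equation}
For $\sigma\ge1$, they are
\begin{equation}\label{outer}
\begin{aligned}
w&=\zeta^2+\chi(|\zeta|^2)\,\ep\,(2pe^s+\sigma\cos\gamma),\\
t&=h+a\sqrt\ep\,\phi_b(\zeta)+\chi(|\zeta|^2)\,\ep\sigma\sin\gamma .
\end{aligned}
\end{equation}
By~(\ref{phi}), these two maps differ by $O(\ep^2)$, together with their derivatives, on $0\le\sigma\le1$. We interpolate between them there using $\eta$.

Near $o$, the surface $F$ is the disk of revolution generated by $\Gamma_\tau$. Near $(h,P_b)$, the rotation $R_{\vartheta/j}$ is to first order the translation by $i\ep\vartheta$. So on compact sets of $s$, the surface $F$, magnified by $1/\ep$ about $(h,P_b)$, is within $O(\ep)$ of the model in every $C^k$ norm. We orient $F$ by~(\ref{normal}).

Near $\partial D$ we have $w=\zeta^2$. There $\arg w$ is invariant under reflection across the equator of $S^2$, so $\vartheta$ is locally a smooth function of $Z$. Along $\partial D$, the map $F^0$ winds $2j$ times about the axis, and the rotations add one more turn. The proof of Lemma~\ref{error} below shows that $F$ is an immersion. Thus $F$ is admissible of degree $2j+1$.

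The map $F$ is equivariant for the dihedral group generated by $\vartheta\mapsto\vartheta+2\pi$ and $\vartheta\mapsto-\vartheta$. All functions on $D$ will be invariant under this group.

Fix $0<\alpha<1$, and fix $\delta>0$ with $2\delta\le\sin b$ for all parameters. Define a length scale $\rho$ and a weight $\omega$ by
\[
\begin{aligned}
\rho&=\ep,& \omega&=\ep^{3/4}e^{\delta\sigma}&&\text{for }\sigma\le0,\\
\rho&=\ep e^{2\sigma}=2|\zeta|^2,\quad& \omega&=\rho^{3/4}&&\text{for }\sigma\ge0 .
\end{aligned}
\]
Let $|u|_{k,\alpha;x}$ be the $C^{k,\alpha}$ norm of $u$ on a ball of fixed small radius about $x\in D$ in the metric $\rho(x)^{-2}F^*g_N$. (Near $\partial D$, we use the lift of $u$ to $M_F$.) We set
\[
\|u\|=\sup_x\,\omega^{-1}|u|_{2,\alpha;x},\qquad \|g\|_*=\sup_x\,\rho^2\omega^{-1}|g|_{0,\alpha;x}.
\]

\begin{lemma}\label{error}
We have
\[
\HH(F)=\eta\,\big(\Lambda h+a\sqrt\ep\,(\Lambda-\lambda(b))\,\phi_b\big)+\mathcal E,\qquad \|\mathcal E\|_*\le C\ep|\log\ep| .
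\]
\end{lemma}
\begin{proof}
Since $\HH$ is invariant under the rotations $R_\alpha$, it is determined by $F^0$ and by the first two derivatives of $F$, rotated back by $R_{-\vartheta/j}$. We consider three regions. In each one, the same bounds hold for the derivatives of $\HH$ with respect to $\sigma$ and $\vartheta$, which gives the H\"older estimates.

Region 1: $\sigma\le0$. For $\ep\sigma\le-\delta_0$ we have $\HH=0$. For $l=\ep\sigma\ge-\delta_0$, formula~(\ref{inner}) shows that $F^0$, and the derivatives of $F$ divided by $\ep$, are smooth functions of $(\ep,l,e^s)$. When $\ep=l=0$, these derivatives are those of the model, which have rank two even at $e^s=0$. So, for small $\delta_0$, the map $F$ is an immersion, and
\[
\ep\HH=K(\ep,l,e^s)
\]
for a smooth function $K$. We have $K(\ep,l,0)=0$ because $\Gamma_\tau$ solves~(\ref{ode}). We have $K(0,0,\cdot)=0$ because the model is minimal. Hence $|K|\le C(\ep+|l|)e^\sigma$, and so $|\HH|\le C(1+|\sigma|)e^\sigma$. This region contributes at most $C\ep^{5/4}$ to $\|\mathcal E\|_*$.

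Region 2: $0\le\sigma\le\sigma_0$, where $\sigma_0$ is a large constant determined by Region 3. The magnified surface is within $O(\ep)$ of the model, so $F$ is an immersion and $\mathcal E=O(1)$. This region also contributes at most $C\ep^{5/4}$.

Region 3: $\sigma\ge\sigma_0$. Put $\mu=e^{-\sigma}$ and $\kappa=\sigma e^{-2\sigma}$. Then~(\ref{outer}) reads
\[
\begin{aligned}
w&=\rho\,\big[\tfrac12e^{2i\vartheta}+\chi(\rho/2)(2p\mu e^{i\vartheta}+\kappa\cos\gamma)\big],\\
t&=h+\rho\,\big[2q\mu\,\phi_b/|\zeta|+\chi(\rho/2)\,\kappa\sin\gamma\big].
\end{aligned}
\]
Because $\phi_b$ is smooth and odd, $\phi_b/|\zeta|$ is a smooth function of $(\rho,\vartheta)$ up to $\rho=0$. Moreover,
\[
\partial_\sigma\rho=2\rho,\qquad \partial_\sigma\mu=-\mu,\qquad \partial_\sigma\kappa=\mu^2-2\kappa,\qquad 1/j=\rho\mu^2/\sin b .
\]
So the derivatives of $F$ divided by $\rho$ are smooth functions of $(\rho,\vartheta,\mu,\kappa,h)$, which we now regard as independent variables. When $\mu=\kappa=h=0$, they are the derivatives of the covering $w=\zeta^2$ of the slice $\{t=0\}$. Hence, for large $\sigma_0$, the map $F$ is an immersion and $\rho\HH$ is a smooth function of these variables. (Where $\rho\ge2\delta_0$, the same holds for the lifts, up to and including the wall.)

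At $\rho=0$, the derivatives of $F$ divided by $\rho$ do not involve $\kappa$ or $h$. They equal $\mu^2$ times the derivatives of the model at $\sigma=-\log\mu$. Since the model is minimal, $\rho\HH$ vanishes at $\rho=0$. Thus $\HH$ itself is a smooth function of $(\rho,\vartheta,\mu,\kappa,h)$.

We expand $\HH$ about $\mu=\kappa=h=0$, where it vanishes. The terms of $F$ that are linear in $\mu$ and $h$ are the vertical displacement $h+a\sqrt\ep\,\phi_b$ and a horizontal displacement. The latter is tangent to the slice, so it does not change $\HH$ to first order. By Taylor's theorem,
\[
\HH=(\Delta_*+\Lambda)(h+a\sqrt\ep\,\phi_b)+O(\mu^2+\kappa+h^2).
\]
The first term is the one in the statement. Since $\mu^2=\ep/\rho$, $\sigma\le C|\log\ep|$, and $h^2\le C\ep$, we get $\rho^{5/4}|\mathcal E|\le C\ep|\log\ep|$.
\end{proof}

\subsection{The linearized equation}

Let $V$ be an equivariant vector field along $F$ that equals $\nu$ for $\rho\le\delta_0$, equals $\partial_t$ for $\rho\ge2\delta_0$, and is a convex combination of the two in between. For a small function $u$, let $F_u=\exp_F(uV)$, and write
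\[
\HH(F_u)=\HH(F)+Lu+\mathcal Q(u),
\]
where $L$ is linear and $\mathcal Q$ vanishes to second order at $u=0$.

\begin{proposition}\label{linear}
For large $j$ and every $g\in C^{0,\alpha}$, there are unique $u\in C^{2,\alpha}$ and $c_1,c_2\in\RR$ such that
\[
Lu=g+\eta\,(c_1+c_2\phi_b),\qquad u(o)=0,\qquad u|_{s=0}=0 .
\]
They satisfy $\|u\|+|c_1|+|c_2|\le C\|g\|_*$.
\end{proposition}
\begin{proof}
The operator $L$ is the restriction to invariant functions of a scalar elliptic operator on the closed manifold $M_F$, so it has index zero. We have added two unknowns and two constraints. It is therefore enough to prove the estimate. By the Schauder estimates at scale $\rho$, it is enough to prove it with $\sup|u|/\omega$ in place of $\|u\|$.

Suppose it fails. Then there are solutions with $j\to\infty$, convergent parameters, $\|g\|_*\to0$, and
\[
\sup|u|/\omega+|c_1|+|c_2|=1 .
\]
We pass to subsequences without further mention.

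We regard $u$ as a function of $\zeta$ on the region $\sigma\ge0$. On compact subsets of $S_b\setminus\{0\}$, the operators $L$ converge to $\Delta_*+\Lambda$. The limit of $(u,c_1,c_2)$ satisfies the hypotheses of Lemma~\ref{cover}, so it is zero. Consequently, there are points $x_j$ with $|u(x_j)|\ge\omega(x_j)/2$ and $\rho(x_j)\to0$. We magnify by $1/\rho(x_j)$ about $x_j$ and divide $u$ by $\omega(x_j)$. The right-hand side tends to zero, and we obtain a limit $v\not\equiv0$. There are four cases.

Case 1: $\sigma(x_j)\to+\infty$. After translating $\sigma$, the limit $v$ is harmonic on $\CC/2\pi i\ZZ$, and $|v|\le e^{3\sigma/2}$ everywhere. Each Fourier coefficient of $v$ is a combination of $1$ and $\sigma$, or of $e^{\pm k\sigma}$ for an integer $k$. No such nonzero function obeys this bound, so $v\equiv0$.

Case 2: $\sigma(x_j)$ stays bounded. Then $v$ is a Jacobi field on the model that satisfies the hypotheses of Lemma~\ref{jacobi}, so $v\equiv0$.

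Case 3: $\sigma(x_j)\to-\infty$ and $\operatorname{dist}(x_j,o)/\ep\to\infty$. The magnified surfaces converge to a plane. Its coordinates are a translate of $\sigma$ and the arclength along the circles of revolution. The limit $v$ is harmonic, and $|v|\le e^{\delta\sigma}$ everywhere. By the dihedral symmetry, $v$ is periodic in the second coordinate, with period
\[
\lim\,\frac{2\pi\sin\bar\psi}{\sin b}\le\frac{2\pi}{\sin b}.
\]
If this limit is zero, then $v$ is independent of the second coordinate. In either case, each Fourier coefficient of $v$ is a combination of $1$ and $\sigma$, or of $e^{\pm k\sigma}$ with $k\ge\sin b>\delta$. Again $v\equiv0$.

Case 4: $\operatorname{dist}(x_j,o)/\ep$ stays bounded. Then $v$ is harmonic on a plane. Since $u$ is invariant under rotation by $2\pi/j$ about $o$, the limit $v$ is radial, and hence constant. It vanishes at $o$, so $v\equiv0$.

Each case gives a contradiction.
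\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
At scale $\rho$ the initial surfaces have uniformly bounded geometry. So $\rho\HH(F_u)$ is a smooth function of the rescaled $2$-jet of $u/\rho$, with uniform bounds. Since $\omega/\rho\le\ep^{-1/4}$, it follows that
\[
\|\mathcal Q(u)-\mathcal Q(v)\|_*\le C\ep^{-1/4}\,(\|u\|+\|v\|)\,\|u-v\|
\]
whenever $\ep^{-1/4}\|u\|$ and $\ep^{-1/4}\|v\|$ are small.

Consider the map that sends $u$ to the solution given by Proposition~\ref{linear} for $g=-\mathcal E-\mathcal Q(u)$. By Lemma~\ref{error}, for large $j$ it is a contraction of a ball of radius $C\ep|\log\ep|$. Its fixed point $u$ and the corresponding constants satisfy
\[
\|u\|+|c_1|+|c_2|\le C\,j^{-1}\log j
\]
and
\[
\HH(F_u)=\eta\,(C_1+C_2\phi_b),
\]
where
\[
C_1=\Lambda h+c_1,\qquad C_2=a\sqrt\ep\,(\Lambda-\lambda(b))+c_2 .
\]
For fixed $j$, we may identify the disks $D$ by equivariant diffeomorphisms that depend continuously on $(\tau,h)$. All the data then vary continuously, and so does the fixed point. Hence $C_1$ and $C_2$ are continuous on $\mathcal R_j$.

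On the sides $h=\pm j^{-1/2}$ of $\mathcal R_j$, the function $C_1$ has the sign of $h$. Since $a\sqrt\ep\ge cj^{-1/2}$, the inequalities~(\ref{signs}) show that $C_2>0$ on the side $\tau=\tau_1$ and $C_2<0$ on the side $\tau=\tau_2$. By the Poincar\'e--Miranda theorem, $C_1=C_2=0$ at some point of $\mathcal R_j$.

For these parameters, $F_u$ solves~(\ref{reduced}). It is an immersion, because $u/\rho$ is small in the rescaled $C^2$ norm. Near $\partial D$ it has the same $Z$ coordinate as $F$. The corresponding hypersurface is a $C^{2,\alpha}$ solution of~(\ref{ss}), so it is smooth. Thus $F_u$ is admissible of degree $2j+1$, and by Lemma~\ref{topology} the self-shrinker is diffeomorphic to $W_{2j+1}$.

Finally, after magnification by $1/\ep$ about $(h,P_b)$, the surface $F_u$ is $C^2$ close to the model near $s=0$. The model is not flat there. So the self-shrinker has a principal curvature of size at least $cj$.
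\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:condition}, Theorem~\ref{thm:gluing} applies for $m=5$ and $m=9$, that is, for $n=9$ and $n=17$. Take $j\equiv1\pmod4$. Then $2j+1\equiv3\pmod8$, so $W_{2j+1}$ is the Kervaire sphere. It is exotic because $12$ and $20$ are not powers of $2$. The curvature of these self-shrinkers is unbounded as $j\to\infty$, so infinitely many of them are pairwise non-congruent.
\end{proof}

\section*{Appendix A: Estimates for the eigenvalue $\lambda(b)$}

In this appendix we compare $\lambda(b)$ with $\Lambda$. We regard $\Delta_*$ as the Laplacian of $S^m$ and work on the half-sphere $\{\im Z>0\}$. Its boundary is a sphere $S^{m-1}$. On this boundary we use the coordinate $x=\re Z$ and the uniform probability measure. For $m=5$ and $m=9$ this measure is, respectively,
\[
\tfrac34(1-x^2)\,dx\qquad\text{and}\qquad\tfrac{35}{32}(1-x^2)^3\,dx .
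\]
The number $\lambda(b)$ is the least Rayleigh quotient of an $O(m-1)$-invariant function whose boundary value $f(x)$ is supported in $\{x\ge\sin b\}$.

Expand $f=\sum f_iY_i$ in orthonormal zonal harmonics, with eigenvalues $\mu_i=i(i+m-2)$. Here $Y_0=1$, $Y_1=\sqrt m\,x$, and $Y_2$ is a multiple of $mx^2-1$. In this appendix, $\|\cdot\|$ is the $L^2$ norm on $S^{m-1}$.

The first Dirichlet eigenvalue of the half-sphere is $m>\Lambda$. So $\int|\nabla u|^2-\Lambda u^2$ has a minimum among functions $u$ with boundary value $f$. Separating variables, with $\im Z=\sin\alpha$, we see that this minimum is a positive multiple of $B(f)=\sum E_if_i^2$. Here $E_i=E(\mu_i)$ and
\[
E(\mu)=\inf_{g(0)=1}\int_0^{\pi/2}\big(g'^2+(\mu\sec^2\alpha-\Lambda)g^2\big)\cos^{m-1}\alpha\,d\alpha .
\]
Consequently, $\lambda(b)<\Lambda$ if $B(f)<0$ for some $f$ supported in $\{x\ge\sin b\}$, and $\lambda(b)>\Lambda$ if $B(f)>0$ for all such $f\ne0$.

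The function $E$ is an infimum of increasing affine functions, so it is non-decreasing and concave. Taking $g\equiv1$ shows that $E_0<0$. The minimizer $g_i$ for $\mu_i$ is the solution of
\[
g''=(m-1)\tan\alpha\;g'+(\mu_i\sec^2\alpha-\Lambda)g,\qquad g(0)=1,
\]
that is regular at $\pi/2$, and $E_i=-g_i'(0)$. Direct substitution shows that $g_i'+i\tan\alpha\;g_i$ is a regular solution of the equation for $\mu_{i+1}$. Its value at $0$ is $-E_i$, and its derivative at $0$ is $\mu_i+i-\Lambda$. Hence
\[
E_iE_{i+1}=i(i+m-1)-\Lambda .
\]
In particular, $E_1,E_2>0$, and
\begin{equation}\label{E}
E_0=-nE_2,\qquad E_1=\frac1{2E_2},\qquad E_3=\frac{2m+5}{2E_2},\qquad E_4=\frac{4m+13}{2m+5}\,E_2 .
\end{equation}

\begin{lemma}\label{lower}
We have $\lambda(b)>\Lambda$ if $m=5$ and $\sin^2b\ge\frac12$, or if $m=9$ and $\sin^2b\ge\frac13$.
\end{lemma}
\begin{proof}
We have $E_1>0$, and $E_i\ge E_2$ for $i\ge2$. By~(\ref{E}) and the Cauchy--Schwarz inequality,
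\[
B(f)\ge E_2\big(\|f\|^2-2mf_0^2-f_1^2\big)\ge E_2\|f\|^2\Big(1-m\int_{\{x\ge\sin b\}}(2+x^2)\Big).
\]
For $m=5$ and $\sin^2b=\frac12$, the term $m\int(2+x^2)$ equals $0.771\ldots$. For $m=9$ and $\sin^2b=\frac13$, it equals $0.889\ldots$. Both are less than $1$.
\end{proof}

\begin{lemma}\label{upper}
We have $\lambda(\psi_c)<\Lambda$ for $m=5$ and $m=9$.
\end{lemma}
\begin{proof}
Let $f=\max(x-\beta,0)$, where $\beta=\frac12$ for $m=5$ and $\beta=\frac25$ for $m=9$. In both cases $\beta\ge\sin\psi_c$. By concavity,
\[
E_i\le E_3+(E_4-E_3)\frac{\mu_i-\mu_3}{\mu_4-\mu_3}\qquad\text{for }i\ge3 .
\]
Therefore $\sum_{i\ge3}E_if_i^2\le E_3(S-U)+E_4U$, where
\[
S=\|f\|^2-\sum_{i=0}^2f_i^2,\qquad U=\frac{\|\nabla f\|^2-\mu_3\|f\|^2+\sum_{i=0}^2(\mu_3-\mu_i)f_i^2}{\mu_4-\mu_3}.
\]
Using~(\ref{E}), we obtain $B(f)\le E_2B_1+B_2/E_2$, with
\[
B_1=-nf_0^2+f_2^2+\frac{4m+13}{2m+5}\,U,\qquad B_2=\frac12f_1^2+\frac{2m+5}2\,(S-U).
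\]
All of these quantities are rational numbers obtained by integrating polynomials over $[\beta,1]$. (Note that $|\nabla f|^2=1-x^2$ there.) Their rounded values, in units of $10^{-3}$, are
\[
\begin{array}{c|ccccc}
m&\|f\|^2&\|\nabla f\|^2&f_0^2&f_1^2&f_2^2\\\hline
5&7.03125&82.81250&0.74768&2.14310&2.43330\\
9&3.91716&87.82992&0.31166&1.08479&1.43847
\end{array}
\]
and
\[
\begin{array}{c|cccc}
m&S&U&B_1&B_2\\\hline
5&1.7072&1.9178&-0.077&-0.508\\
9&1.0822&1.4852&-0.696&-4.091
\end{array}
\]
In both cases $B_1<0$ and $B_2<0$. Since $E_2>0$, we conclude that $B(f)<0$.
\end{proof}

\section*{Appendix B: A hypergeometric equation}

In this appendix we locate the first zero of the solution $J$ of~(\ref{J}).

\begin{lemma}\label{focal}
For every $m\ge5$, the function $J$ has a first zero $\psi_f\in(0,\pi/2)$. Moreover, $\sin^2\psi_f>\frac12$ for $m=5$, and $\sin^2\psi_f>\frac13$ for $m=9$.
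\end{lemma}
\begin{proof}
Put $x=\sin^2\psi$. Since $\Delta_*x^i=4i^2x^{i-1}-2i(2i+m-1)x^i$, we have
\[
J=1-\sum_{i\ge1}k_ix^i,\qquad k_1=\frac\Lambda4,\qquad \frac{k_{i+1}}{k_i}=\frac{i^2+\frac12(m-1)i-\frac14\Lambda}{(i+1)^2},
\]
for $0\le x<1$. All $k_i$ are positive, and $k_1>1$. So $J$ is decreasing in $x$, and it vanishes at some $x<1$.

For $m=5$, we have $k_1=\frac98$, $k_2=\frac{135}{256}$, and $k_{i+1}/k_i<1$. At $x=\frac12$ this gives
\[
J>1-\frac9{16}-\frac{135}{512}>0 .
\]
For $m=9$, we have $k_1=\frac{17}8$, $k_2=\frac{391}{256}$, and $k_{i+1}/k_i<\frac65$. At $x=\frac13$ this gives
\[
J>1-\frac{17}{24}-\frac53\cdot\frac{391}{2304}>0 .\qedhere
\]
\end{proof}

\end{document}
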